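\documentclass[aps,pra,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal generation of entangled fermions by accelerated measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much particle-antiparticle entanglement an observer with
uniform acceleration $a$ can generate by measuring modes of a free Dirac field
in the vacuum. No single mode approximation is made. Detecting one particle
without resolving its spin leaves a state that contains an exact Bell pair at
every $a>0$. For many modes of frequency $\omega$, the best projective
measurements that inject no energy yield $h[\tfrac12\sech^2(\pi\omega/a)]$ ebits
per mode on average, where $h$ is the binary entropy. This is strictly more than
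particle counting yields. If a vanishing energy per mode may be injected, the
optimum jumps to $h[\min\{\tfrac12,\sech^2(\pi\omega/a)\}]$, which is maximal
for all $a\ge\pi\omega/\ln(1+\sqrt2)$.
\end{abstract}

\maketitle

What counts as a particle depends on the motion of the observer, and so does the
entanglement that particles carry. Since entanglement is the resource consumed by
teleportation and many other protocols~\cite{Nielsen}, this dependence has become
a central topic in relativistic quantum information~\cite{Peres}.

Most work on accelerating observers concerns the loss of this resource. Through
the Davies-Unruh effect~\cite{Davies,Unruh}, such an observer finds thermal noise
in the inertial vacuum. The noise lowers the fidelity of
teleportation~\cite{AlsingMilburn} and degrades the entanglement of
scalar~\cite{Fuentes} and spinor~\cite{AlsingDirac} modes. Later studies have
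included spin~\cite{Leon}, gone beyond the single mode
approximation~\cite{Bruschi}, and treated localized fermionic
modes~\cite{Richter}.

The same effect can also supply entanglement. A detection in the accelerated
frame is an emission in the inertial one~\cite{UnruhWald}, and Han, Olson, and
Dowling~\cite{Han} showed that counting scalar quanta in the accelerated frame
leaves an entangled state, from which the inertial observer can postselect an
approximate Bell pair. Ostapchuk and Mann~\cite{OM} treated the Dirac field in
the single mode approximation. They found that counting the particles in a mode
of frequency $\omega$ at acceleration $a$ produces $h[1/(1+e^{2\pi\omega/a})]$
ebits, where $h(u)=-u\log_2u-(1-u)\log_2(1-u)$. A Bell state then appears only as
$a/\omega\to\infty$. The same formula holds outside a black hole~\cite{Wang}. In
all three works each mode is counted separately. To our knowledge, neither a
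better yield nor a limit on what other measurements can achieve has been given.

In this paper we optimize over the measurement. We first show that a counter
which does not resolve spin heralds an exact Bell pair at every nonzero
acceleration and for any mass. We then bound the average entanglement produced by
any projective measurement that injects no energy in the accelerated frame, and
construct collective measurements that meet the bound up to a logarithmic term.
Their yield per mode exceeds that of Ref.~\cite{OM} at every finite acceleration.
Finally, we find the exact optimum over generalized measurements that preserve
the mean occupation numbers, and show that projective measurements approach it at
a vanishing energy cost per mode. This optimum is one full ebit per mode once
$a\ge\pi\omega/\ln(1+\sqrt2)\approx3.56\,\omega$. Throughout, the speed of light,
$\hbar$, and $k_B$ are set to one.

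We describe a mode of the Dirac field $\Psi$ of mass $m\ge0$ by a square
integrable spinor $f$ on the surface $t=0$. The operators
$\Psi(f)=\int d^3x\,f^\dagger\Psi$ obey
$\{\Psi(f),\Psi(f')^\dagger\}=\langle f,f'\rangle$ and $\{\Psi(f),\Psi(f')\}=0$.
An inertial observer, Alice, splits the modes with the projectors $\Pi_\pm$ onto
positive and negative Minkowski frequency. Her vacuum $\ket0$ is annihilated by
all $\Psi(\Pi_+f)$ and all $\Psi(\Pi_-f)^\dagger$, and her Fock space is the
product of a particle factor and an antiparticle factor. Entanglement will always
refer to this division, as it does in Ref.~\cite{OM}.

A second observer, Rob, follows the worldline $at=\sinh a\eta$, $az=\cosh a\eta$,
and has access to the modes supported in $z>0$. Let $K$ be the boost generator on
these modes, normalized to translate his proper time $\eta$. Its spectrum, the
Rindler frequency, is the whole real line for every $m$, and each frequency is
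degenerate in spin and transverse momentum. An occupied mode of positive
frequency is a Rindler particle and an empty mode of negative frequency is a
Rindler antiparticle. The Davies-Unruh effect is the exact
statement~\cite{BW,Soffel,Takagi} that
\begin{equation}
\label{eq:unruh}
\langle f,\Pi_-f'\rangle=\langle f,(1+e^{K/T})^{-1}f'\rangle,
\qquad T=\frac{a}{2\pi},
\end{equation}
for all $f$ and $f'$ supported in $z>0$.

Suppose that Rob's apparatus addresses an $n$-dimensional space of such modes.
Choose an orthonormal basis $f_1,\dots,f_n$ that diagonalizes the
form~\eqref{eq:unruh}, and write
\begin{equation}
\label{eq:p}
\langle f_j,\Pi_-f_k\rangle=p_j\delta_{jk},\quad
p_j=\sin^2r_j=\frac{1}{1+e^{\omega_j/T}}.
\end{equation}
Since $0<p_j<1$, this defines $r_j\in(0,\pi/2)$ and a real number $\omega_j$.
With $q_j=1-p_j$ we have
\begin{equation*}
4p_jq_j=\sin^22r_j=\sech^2(\pi\omega_j/a).
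\end{equation*}
For wave packets confined to a band of Rindler frequencies, $\omega_j$ lies in
that band. Packets with a common frequency profile and orthogonal spin or
transverse profiles satisfy Eq.~\eqref{eq:p} with exactly equal $\omega_j$, so
arbitrarily many degenerate modes are available.

By Eq.~\eqref{eq:p}, the spinors $\Pi_+f_j/\cos r_j$ are orthonormal, and so are
the $\Pi_-f_j/\sin r_j$. Hence $a_j=\Psi(\Pi_+f_j)/\cos r_j$ and
$b_j=\Psi(\Pi_-f_j)^\dagger/\sin r_j$ are canonical annihilation operators for
Minkowski particles and antiparticles. Rob's operators $c_j=\Psi(f_j)$ are given
by the first row of
\begin{equation}
\label{eq:bogo}
\begin{pmatrix}c_j\\ d_j^\dagger\end{pmatrix}
=\begin{pmatrix}\cos r_j&\sin r_j\\-\sin r_j&\cos r_j\end{pmatrix}
\begin{pmatrix}a_j\\ b_j^\dagger\end{pmatrix}.
\end{equation}
The second row defines partner operators $d_j$, which anticommute with every
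$c_k$ and $c_k^\dagger$. This is the modewise decomposition of Botero and
Reznik~\cite{Botero}. It has the form of the transformation used in
Ref.~\cite{OM}, but it is exact because Alice's modes are matched to Rob's. By
Wick's theorem, the vacuum restricted to Rob's modes is
\begin{equation*}
\rho=\frac{e^{-H/T}}{\Tr e^{-H/T}},\qquad
H=\sum_j\omega_jN_j,\qquad N_j=c_j^\dagger c_j.
\end{equation*}
For narrow packets, $H$ is the Rindler energy of these modes to within the
bandwidth per mode.

A measurement by Rob is a set of polynomials $M_i$ in the $c_j$ and
$c_j^\dagger$ with $\sum_iM_i^\dagger M_i=1$. We require that the $M_i$ commute
with the charge $\sum_jN_j$, so in particular they are even. The measurement is
projective if the $M_i$ are orthogonal projectors $P_i$. Outcome $i$ has
probability $w_i=\lVert M_i\ket0\rVert^2$ and leaves the pure state
$M_i\ket0/\sqrt{w_i}$. Let $S_i$ be its entanglement entropy, the von Neumann
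entropy in bits of its particle factor. Rob sends the outcome to Alice, so the
yield of the measurement is
\begin{equation*}
E=\sum_iw_iS_i.
\end{equation*}
Only $n$ particle modes can be excited, and therefore $E\le n$. The energy
injected into Rob's modes is
\begin{equation*}
W=\Tr[(\rho'-\rho)H],\qquad\rho'=\sum_iM_i\rho M_i^\dagger.
\end{equation*}

It is convenient to use the commuting pair operators
$B_j=a_j^\dagger b_j^\dagger$ and the states $\ket y=\prod_jB_j^{y_j}\ket0$ with
$y\in\{0,1\}^n$. Up to a sign, $\ket y$ is the product of the particle state and
the antiparticle state with occupation numbers $y$. The entanglement entropy of
$\sum_y\phi(y)\ket y$ is thus the Shannon entropy of $|\phi(y)|^2$.
Equation~\eqref{eq:bogo} gives
\begin{equation}
\label{eq:count}
\begin{split}
N_j\ket0&=\sin r_j\,(\sin r_j+\cos r_j\,B_j)\ket0,\\
(1-N_j)\ket0&=\cos r_j\,(\cos r_j-\sin r_j\,B_j)\ket0.
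\end{split}
\end{equation}
The first line is the state found by Ostapchuk and Mann. Counting every mode
separately therefore yields
\begin{equation}
\label{eq:E0}
E_0=\sum_jh(p_j),
\end{equation}
which is the value to be improved upon.

Counting one mode is in fact the least entangling projection of its probability.
Any charge conserving projector $P\ne0,1$ has probability $0<w<1$, because $\rho$
has full rank. The state $P\ket0/\sqrt w$ has overlap $\sqrt w$ with the vacuum,
and each of its other components contains both particles and antiparticles. So
$w$ is an eigenvalue of the reduced density matrix, and the entanglement entropy
is at least $h(w)>0$. The states~\eqref{eq:count} attain this minimum.

What happens if Rob's counter does not resolve spin? Take two modes $\uparrow$
and $\downarrow$ that differ only in their spin label, with common parameters
$\omega>0$ and $r$, and let Rob measure $N_\uparrow+N_\downarrow$. He finds
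exactly one particle with probability $2pq$. Applying the projector
$N_\uparrow(1-N_\downarrow)+(1-N_\uparrow)N_\downarrow$ with the help of
Eq.~\eqref{eq:count}, we obtain
\begin{equation}
\label{eq:spin}
\ket\psi=\left[\cos2r\,\frac{B_\uparrow+B_\downarrow}{\sqrt2}
+\sin2r\,\frac{1-B_\uparrow B_\downarrow}{\sqrt2}\right]\ket0.
\end{equation}
The reduced density matrix has the eigenvalues $\frac12\cos^22r$ and
$\frac12\sin^22r$, each twice. Up to local unitaries, $\ket\psi$ is therefore an
exact Bell pair times a second entangled pair, and
\begin{equation}
\label{eq:Sspin}
S=1+h\bigl[\sech^2(\pi\omega/a)\bigr].
\end{equation}
Alice can isolate a Bell state by measuring the parity of her particle number.
The two results leave the two terms of Eq.~\eqref{eq:spin}, both of which are
Bell states, so she discards no runs.

A single detection thus gives more than one ebit at every finite $a>0$, for any
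frequency and mass, whereas a spin-resolved detection always gives less. As
$a\to0$ detections become rare, but the heralded state tends to a spin Bell state
instead of a product state. At $r=\pi/8$, that is, at the acceleration
\begin{equation}
\label{eq:ac}
a_c=\frac{\pi|\omega|}{\ln(1+\sqrt2)},
\end{equation}
the detection has probability $1/4$ and gives two exact Bell pairs. A related
effect, in which postselecting singly occupied pairs of sites maximally entangles
two copies of a Gaussian state, was found in Refs.~\cite{FangTangWen,Fang}. There
the entanglement is between the copies and the selected state is itself a Bell
state.

We now turn from single outcomes to the average $E$. If Rob may use arbitrary
modes, the limit $E=n$ is reached at any acceleration. Charge conjugation is an
antiunitary involution that acts pointwise on spinors and exchanges $\Pi_+$ with
$\Pi_-$~\cite{Thaller}. A normalized spinor invariant under it has
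$\langle f,\Pi_-f\rangle=1/2$. The smooth invariant spinors supported in any
given ball in $z>0$ form an infinite-dimensional real vector space. We can choose
$f_1,\dots,f_n$ from it in turn, each orthogonal to all the preceding $f_j$ and
$\Pi_-f_j$, since these are finitely many linear conditions. Then every
$r_j=\pi/4$, and by Eq.~\eqref{eq:count} every outcome of counting gives $n$ Bell
states.

This construction makes no use of Rob's acceleration. Its modes contain positive
and negative Rindler frequencies in equal parts, so $H$ does not represent their
energy and the apparatus itself creates Rindler pairs. To find what the
Davies-Unruh effect supplies, we must keep the modes narrow in frequency and
restrict $W$. We therefore regard the $\omega_j$ as given and optimize over the
measurement.

An upper bound follows from counting the Minkowski particles produced. The
entropy of a density matrix is at most the Shannon entropy of its diagonal in the
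occupation basis, which is at most the sum of the entropies of the individual
occupation numbers. Applying this to each outcome and using the concavity of $h$,
we have
\begin{equation}
\label{eq:sub}
E\le\sum_jh(\nu_j),\qquad\nu_j=\sum_i\lVert a_jM_i\ket0\rVert^2.
\end{equation}
Now $a_j=\cos r_j\,c_j-\sin r_j\,d_j^\dagger$ annihilates the vacuum, and
$d_j^\dagger$ commutes with the even operator $M_i$. It follows that
\begin{equation*}
a_jM_i\ket0=[a_j,M_i]\ket0=\cos r_j\,(c_jM_i-M_ic_j)\ket0.
\end{equation*}
Only Rob's operators remain on the right. Taking squared norms and summing over
$i$ gives
\begin{equation}
\label{eq:nu}
\begin{split}
\nu_j&=q_j\,(p_j+p_j'-2\re\Gamma_j),\\
\Gamma_j&=\sum_i\Tr(\rho\,M_i^\dagger c_j^\dagger M_ic_j),
\end{split}
\end{equation}
where $p_j'=\Tr(\rho'N_j)$ is the mean occupation after the measurement.

Consider first projective measurements. These cannot lower the entropy of Rob's
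modes when the outcome is ignored~\cite{Nielsen}. With the entropy $s$ and the
relative entropy $D$ in natural units, the usual passivity argument for thermal
states~\cite{Pusz} gives
\begin{equation}
\label{eq:passive}
0\le D(\rho'\Vert\rho)=\frac WT-[s(\rho')-s(\rho)]\le\frac WT.
\end{equation}
If $W=0$, then $\rho=\rho'=\sum_iP_i\rho P_i$, so every $P_i$ commutes with
$\rho$ and hence with $H$. The converse is immediate. We call such measurements
passive. They include all those considered in Ref.~\cite{OM}. If the $\omega_j$
are equal, charge conservation makes every projective measurement passive.

For a passive measurement $p_j'=p_j$. Moreover $\rho P_i$ and
$c_j^\dagger P_ic_j$ are both positive operators, so $\Gamma_j\ge0$.
Equation~\eqref{eq:nu} then gives $\nu_j\le2p_jq_j\le1/2$, and since $h$
increases on $[0,1/2]$,
\begin{equation}
\label{eq:E1}
E\le E_1\equiv\sum_jh\bigl[\tfrac12\sech^2(\pi\omega_j/a)\bigr].
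\end{equation}
In particular, no passive projective measurement on modes of nonzero frequency
gives maximal entanglement on average at finite acceleration.

To approach this bound, Rob should learn only a little about the occupation
numbers. For $x\in\{0,1\}^n$, let $R_x$ be the projector onto $N_j=x_j$ for all
$j$. Given a function $g$ from these strings to $\{1,\dots,L\}$, he measures its
value, so that
\begin{equation}
\label{eq:hash}
P_i=\sum_{x:\,g(x)=i}R_x.
\end{equation}
This measurement is passive. By Eq.~\eqref{eq:count},
$R_x\ket0=\sum_y\alpha_y(x)\ket y$, where $\alpha_y(x)$ is a product of one real
factor for each mode. For $x_j=0$ and $x_j=1$, respectively, the factor is $q_j$
and $p_j$ if $y_j=0$, and it is $-\sqrt{p_jq_j}$ and $\sqrt{p_jq_j}$ if $y_j=1$.
Summing one mode at a time, we find $\sum_x\alpha_y(x)=0$ for $y\ne0$, and
\begin{equation*}
\mu(y)\equiv\sum_x\alpha_y(x)^2
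=\prod_j(2p_jq_j)^{y_j}(1-2p_jq_j)^{1-y_j}.
\end{equation*}
Thus $\mu$ is a probability distribution whose Shannon entropy is exactly $E_1$.
Put $X_{iy}=\bra yP_i\ket0^2$, so that $w_i=\sum_yX_{iy}$. The yield is
\begin{align}
E&=-\sum_{i,y}X_{iy}\log_2X_{iy}+\sum_iw_i\log_2w_i\notag\\
&\ge-\sum_i\sum_{y\ne0}X_{iy}\log_2X_{iy}-\log_2L.
\label{eq:yield}
\end{align}

Now draw the values $g(x)$ independently and uniformly, and denote the average
over $g$ by a bar. Fix $i$ and $y\ne0$, and drop these labels from $X$, $\alpha$,
and $\mu$. Since the $\alpha(x)$ sum to zero,
\begin{equation*}
\bra yP_i\ket0=\sum_x\zeta_x\,\alpha(x),\qquad
\zeta_x=\delta_{g(x),i}-\frac1L.
\end{equation*}
The $\zeta_x$ are independent, with mean zero and variance
$v=(L-1)/L^2\le1/4$. Their fourth moment is at most $v$ because $|\zeta_x|\le1$.
Hence $\overline X=v\mu$ and
\begin{equation*}
\overline{X^2}\le3v^2\sum_{x\ne x'}\alpha(x)^2\alpha(x')^2
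+v\sum_x\alpha(x)^4\le v\mu^2.
\end{equation*}
The inequality $\ln u\le u-1$ gives $X\ln(X/\mu)\le X^2/\mu-X$, and we have just
shown that the right side has nonpositive average. Therefore
\begin{equation*}
-\overline{X\log_2X}\ge-v\mu\log_2\mu.
\end{equation*}
We insert this in Eq.~\eqref{eq:yield}. The sum over $i$ turns $v$ into $1-1/L$,
and the omitted term $-\mu(0)\log_2\mu(0)$ is less than one, so
\begin{equation*}
\overline E\ge(1-1/L)(E_1-1)-\log_2L.
\end{equation*}
For $E_1>1$ take $L=\lceil E_1\rceil$. The right side is then at least
$E_1-2-\log_2(E_1+1)$, and some fixed $g$ does at least as well as the average.
For $E_1\le1$ this lower bound is negative and holds trivially. We conclude that,
for any number of modes and any frequencies, the best passive projective
measurement has a yield $E_{\max}$ with
\begin{equation}
\label{eq:main}
E_1-\log_2(E_1+1)-2\le E_{\max}\le E_1.
\end{equation}
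The lower bound is reached with at most $n$ outcomes, compared with $2^n$ for
counting.

We note that the amplitudes $\bra yP_i\ket0$ are the Fourier coefficients of a
Boolean function on the biased cube, so that $S_i$ is a normalized Fourier
entropy of the kind studied in Refs.~\cite{Friedgut,Keller}. Estimates of the
type~\eqref{eq:sub} are standard in that subject, and random functions on the
unbiased cube were considered in Ref.~\cite{Das}.

To compare with counting, take $n$ modes of one frequency $\omega>0$ and put
$\lambda=\tanh(\pi\omega/a)$. Equations~\eqref{eq:E0} and~\eqref{eq:main} give
\begin{equation*}
\frac{E_0}n=h\Bigl(\frac{1-\lambda}2\Bigr),\qquad
\lim_{n\to\infty}\frac{E_{\max}}n=h\Bigl(\frac{1-\lambda^2}2\Bigr).
\end{equation*}
Since $0<\lambda<1$, the second is strictly larger at every finite acceleration.
Their ratio tends to $2$ as $a/\omega\to0$. For $a\gg\omega$, the leading deficit
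from one ebit falls from $(\pi\omega/a)^2/(2\ln2)$ to $(\pi\omega/a)^4/(2\ln2)$.

Can a measurement that is not projective do better? In general $\Gamma_j$ need
not be positive, but the Cauchy-Schwarz inequality gives
$2|\Gamma_j|\le2(p_jp_j')^{1/2}\le p_j+p_j'$. Define
$h_*(u)=h(\min\{u,1/2\})$, which is concave and nondecreasing for $u\ge0$ and is
at least $h(u)$ on $[0,1]$. Equations~\eqref{eq:sub} and~\eqref{eq:nu} show that
every measurement obeys
\begin{equation}
\label{eq:general}
E\le\sum_jh_*\bigl[2q_j(p_j+p_j')\bigr].
\end{equation}
If the mean occupation numbers are preserved, this becomes
\begin{equation}
\label{eq:E2}
E\le E_2\equiv\sum_jh_*\bigl[\sech^2(\pi\omega_j/a)\bigr].
\end{equation}
For modes of one frequency, Eq.~\eqref{eq:E2} holds for every measurement,
because charge conservation fixes $\sum_jp_j'$ and $h_*$ is concave.

This bound is attained exactly, for every $n$, by the operation with the single
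Kraus operator $U=\exp(i\sum_j\theta_jN_j)$. It is a phase shift of Rob's modes
and has $W=0$. That such shifts create Minkowski particles is known for the scalar
field~\cite{Onoe}. Here $e^{i\theta N}=1+(e^{i\theta}-1)N$ and
Eq.~\eqref{eq:count} show that $U\ket0$ is a product over $j$ of superpositions
of the vacuum and one pair, with pair probability
$\sin^2(\theta_j/2)\sin^22r_j$. We choose $\theta_j$ to make this probability
equal to $\min\{1/2,\sin^22r_j\}$, and then $E=E_2$. Among measurements that
preserve the mean occupation numbers, $n$ Bell states can thus be produced with
certainty if and only if $\sech^2(\pi\omega_j/a)\ge1/2$ for every mode. This is
the condition $a\ge a_c$, with $a_c$ given by Eq.~\eqref{eq:ac}.

Projective measurements can also approach $E_2$, provided that they may inject a
little energy. The idea is the standard one of realizing a general operation with
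an ancilla~\cite{Nielsen}, which must here be built from modes that are
themselves thermal. For $n\ge2$, now let $L=\lceil\sqrt n\,\rceil$ and
$\Omega=2T\ln L$. Rob adds an auxiliary mode $k=0$ of frequency $-\Omega$ and
auxiliary modes $k=1,\dots,L-1$ of frequency $\Omega$. Finitely many linear
conditions on their transverse profiles ensure that Eq.~\eqref{eq:p} still holds.
Let $\ket{e_k}$ be the state of these modes in which only mode $k$ is occupied.
Then $\ket{e_0}$ is their ground state, and its thermal probability is at least
$1-Le^{-\Omega/T}=1-1/L$. Define
\begin{align*}
G&=\ket{e_0}\bra{e_0}+(1-\ket{e_0}\bra{e_0})\,U,\\
\ket{\chi_l}&=\frac1{\sqrt L}\sum_{k=0}^{L-1}e^{2\pi ikl/L}\ket{e_k}.
\end{align*}
Rob measures the projectors $P_l=G\ket{\chi_l}\bra{\chi_l}G^\dagger$, with
$l=0,\dots,L-1$, together with the complement of their sum. They conserve the
charge, the energy of the original modes, and the number of auxiliary fermions.
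The energies of the $\ket{e_k}$ differ by at most $2\Omega$, so $W\le4T\ln L$.

If the auxiliary modes start in $\ket{e_0}$, then
\begin{equation*}
P_l\ket{e_0}\ket0=\frac1L\Bigl[\ket{e_0}\ket0
+\sum_{k\ge1}e^{2\pi ikl/L}\ket{e_k}\,U\ket0\Bigr],
\end{equation*}
where $\ket0$ now refers to the original $n$ pairs of Minkowski modes. Let
$\tau_l$ be the state of these pairs given outcome $l$. The auxiliary modes start
in a mixture of occupation states, each of which contributes a positive operator
to $w_l\tau_l$. Keeping only the contribution just computed, we get
\begin{equation*}
w_l\tau_l\ge\frac1L\Bigl(1-\frac1L\Bigr)^2\,U\ket0\bra0U^\dagger.
\end{equation*}
By concavity, $w_l$ times the entropy of the $n$ original particle modes is at
least $(1-1/L)^2E_2/L$. Including the $L$ auxiliary particle modes lowers the
entropy by at most $L$ bits, by the Araki-Lieb inequality~\cite{ArakiLieb}.
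Summing over $l$ and using $E_2\le n$, we obtain a projective measurement with
\begin{equation}
\label{eq:dilation}
E\ge E_2-3\sqrt n-1,\qquad W\le4T\ln\lceil\sqrt n\,\rceil.
\end{equation}

No further gain per mode is possible until $W$ is of order $n$. To see this, put
$\delta_j=p_j'-p_j$. Since $\rho$ is a product over modes, the entropy estimate
used for Eq.~\eqref{eq:sub} shows that $D(\rho'\Vert\rho)$ is at least the sum of
the binary relative entropies of $p_j'$ with respect to $p_j$. Each of these is
at least $2\delta_j^2$ by Pinsker's inequality~\cite{Cover}, so
Eq.~\eqref{eq:passive} gives $\sum_j\delta_j^2\le W/2T$. The argument of $h_*$ in
Eq.~\eqref{eq:general} is at most $4p_jq_j+2|\delta_j|$, and $h_*$ is subadditive
because it is concave and vanishes at zero. Using concavity once more, we find
that every projective measurement on $n$ modes satisfies
\begin{equation}
\label{eq:robust}
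E\le E_2+n\,h_*\Bigl(\sqrt{2W/(nT)}\Bigr).
\end{equation}
Each auxiliary mode adds at most one to $E_2$. At fixed acceleration,
Eqs.~\eqref{eq:dilation} and~\eqref{eq:robust} therefore show that the optimal
yield of projective measurements with $o(n)$ auxiliary modes and $W=o(n)$ is
$E_2+o(n)$.

At $a=a_c$, the three yields $E_0$, $E_1$, and $E_2$ per mode are
$h(\sin^2\frac\pi8)\approx0.60$, $h(\frac14)\approx0.81$, and exactly $1$. As
$a/\omega\to0$ they approach the ratio $1:2:4$.

Alice may be unable to use coherence between different charges within either
factor of her Fock space. The entanglement accessible to her is then what remains
after she measures the particle number~\cite{Wiseman}. For the single mode
states~\eqref{eq:count} nothing remains, even at infinite acceleration. The
state~\eqref{eq:spin} retains a spin Bell pair with probability
$\tanh^2(\pi\omega/a)$. For $n$ modes the particle number takes at most $n+1$
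values, so the loss is at most $\log_2(n+1)$ ebits and the optimal yields per
mode are unchanged as $n\to\infty$.

As in the earlier work~\cite{Han,OM,Wang}, we have treated measurements as ideal
operations on field modes. We have not constructed a local detector coupling that
realizes the projectors~\eqref{eq:hash}, and the existence of a good function $g$
was shown by averaging. An explicit choice of $g$, and the exact value of
$E_{\max}$ for a few modes, remain open.

In summary, accelerated measurements on the Dirac vacuum do not need infinite
acceleration to produce Bell pairs. One detection by a counter that ignores spin
suffices at any nonzero acceleration. On average, passive projective measurements
yield at most $h[\frac12\sech^2(\pi\omega/a)]$ ebits per mode, and measuring a
suitable function of the occupation numbers attains this value in the limit of
many modes. With a vanishing energy input per mode the optimum rises to
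$h[\min\{\frac12,\sech^2(\pi\omega/a)\}]$, which reaches one ebit at the finite
acceleration $\pi\omega/\ln(1+\sqrt2)$.

\begin{thebibliography}{99}

\bibitem{Nielsen} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and
Quantum Information} (Cambridge University Press, Cambridge, 2000).

\bibitem{Peres} A. Peres and D. R. Terno, Rev. Mod. Phys. \textbf{76}, 93 (2004).

\bibitem{Davies} P. C. W. Davies, J. Phys. A \textbf{8}, 609 (1975).

\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).

\bibitem{AlsingMilburn} P. M. Alsing and G. J. Milburn, Phys. Rev. Lett.
\textbf{91}, 180404 (2003).

\bibitem{Fuentes} I. Fuentes-Schuller and R. B. Mann, Phys. Rev. Lett.
\textbf{95}, 120404 (2005).

\bibitem{AlsingDirac} P. M. Alsing, I. Fuentes-Schuller, R. B. Mann, and
T. E. Tessier, Phys. Rev. A \textbf{74}, 032326 (2006).

\bibitem{Leon} J. Le\'on and E. Mart\'in-Mart\'inez, arXiv:0902.4456.

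\bibitem{Bruschi} D. E. Bruschi, J. Louko, E. Mart\'in-Mart\'inez, A. Dragan, and
I. Fuentes, Phys. Rev. A \textbf{82}, 042332 (2010).

\bibitem{Richter} B. Richter, K. Lorek, A. Dragan, and Y. Omar,
arXiv:1701.05906.

\bibitem{UnruhWald} W. G. Unruh and R. M. Wald, Phys. Rev. D \textbf{29}, 1047
(1984).

\bibitem{Han} M. Han, S. J. Olson, and J. P. Dowling, Phys. Rev. A \textbf{78},
022302 (2008).

\bibitem{OM} D. C. M. Ostapchuk and R. B. Mann, Phys. Rev. A \textbf{79}, 042333
(2009), arXiv:0903.0219.

\bibitem{Wang} J. Wang, Q. Pan, and J. Jing, arXiv:0905.3430.

\bibitem{BW} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. \textbf{17}, 303
(1976).

\bibitem{Soffel} M. Soffel, B. M\"uller, and W. Greiner, Phys. Rev. D
\textbf{22}, 1935 (1980).

\bibitem{Takagi} S. Takagi, Prog. Theor. Phys. Suppl. \textbf{88}, 1 (1986).

\bibitem{Botero} A. Botero and B. Reznik, Phys. Lett. A \textbf{331}, 39 (2004).

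\bibitem{FangTangWen} J. Fang, Q. Tang, and X. Wen, arXiv:2512.15890.

\bibitem{Fang} J. Fang, arXiv:2608.29933.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation} (Springer, Berlin, 1992).

\bibitem{Pusz} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. \textbf{58}, 273
(1978).

\bibitem{Friedgut} E. Friedgut and G. Kalai, Proc. Am. Math. Soc. \textbf{124},
2993 (1996).

\bibitem{Keller} N. Keller, E. Mossel, and T. Schlank, arXiv:1105.2651.

\bibitem{Das} B. Das, M. Pal, and V. Visavaliya, arXiv:1110.4301.

\bibitem{Onoe} S. Onoe, D. Su, and T. C. Ralph, arXiv:1806.00929.

\bibitem{ArakiLieb} H. Araki and E. H. Lieb, Commun. Math. Phys. \textbf{18}, 160
(1970).

\bibitem{Cover} T. M. Cover and J. A. Thomas, \emph{Elements of Information
Theory}, 2nd ed. (Wiley, Hoboken, 2006).

\bibitem{Wiseman} H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. \textbf{91},
097902 (2003).

\end{thebibliography}

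\end{document}
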